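\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\Hyp}[1]{\textup{(\textbf{H}$_{#1}$)}}
\newcommand{\co}[1]{[\![#1]\!]}

\title{Sharp pointwise and entropic propagation of chaos\\
for McKean--Vlasov SDEs with H\"older coefficients}
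\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the law of $k$ out of $N$ mean-field diffusions with its
McKean--Vlasov limit. The drift and the uniformly elliptic diffusion matrix
are bounded, H\"older continuous in space, and depend non-linearly on the
measure. If their first linear functional derivative is Lipschitz in the
measure, the densities differ by $O(1/N)$ times a Gaussian weight, and the
relative entropy is $O(k^2/N^2)$ for all $1\le k\le N$. The initial law is
arbitrary and the interaction need not be small. If the derivative is only
$\theta$-H\"older, the optimal rates are $N^{-\theta}$ and
$k^2/N^2+k/N^{2\theta}$. If the coefficients are merely Lipschitz in the
measure, the rates $1/N$ and $k^2/N^2$ persist when the limit is replaced by
a linear diffusion with averaged coefficients.
\end{abstract}

\section*{R\'esum\'e}
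Nous obtenons des vitesses optimales de propagation du chaos, ponctuelles et
en entropie relative, pour des diffusions uniform\'ement elliptiques dont les
deux coefficients sont h\"old\'eriens et d\'ependent de la mesure empirique.
La loi initiale est quelconque et l'interaction n'est pas suppos\'ee petite.

\section{Introduction}

We consider on $[0,T]$ the $\R^d$-valued McKean--Vlasov equation
\begin{equation}\label{MV}
X_t=\xi+\int_0^t b(s,X_s,\mu_s)\,ds+\int_0^t\sigma(s,X_s,\mu_s)\,dW_s,
\qquad \mu_t=\mathrm{Law}(X_t),\quad \mu_0=\mu,
\end{equation}
and the system of $N$ particles
\begin{equation}\label{PS}
X^i_t=\xi^i+\int_0^t b(s,X^i_s,\mu^N_s)\,ds+\int_0^t\sigma(s,X^i_s,\mu^N_s)\,dW^i_s,
\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Here $W$ is a Brownian motion independent of $\xi$, and the $(\xi^i,W^i)$ are
independent copies of $(\xi,W)$. The matrix $a=\sigma\sigma^*$ is uniformly
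elliptic. We write $p_t$ for the density of $X_t$ and $p^{k,N}_t$ for that of
$(X^1_t,\dots,X^k_t)$. Propagation of chaos \cite{Sz} is the convergence of
$p^{k,N}_t$ to $p_t^{\otimes k}$. Our aim is to find its rate when the
coefficients have little regularity.

For smooth coefficients, weak errors of order $1/N$ and their expansions are
due to Chassagneux, Szpruch and Tse \cite{CST}. For $\eta$-H\"older
coefficients, Chaudru de Raynal and Frikha \cite[Theorem 3.5]{CF1}, building
on \cite{CF2}, proved a Gaussian upper bound for $p^{1,N}_t$ and the estimate
\begin{equation}\label{CF}
|p^{1,N}_t-p_t|(z)\le\frac KN\int
\Big(\frac{|x|}{t^{(1-\eta)/2}}+\frac1{t^{1-\eta/2}}\Big)\,g(ct,z-x)\,\mu(dx),
\end{equation}
where $g$ is the Gaussian kernel. They assume that $\mu$ has a second moment
and that $a,b$ have three bounded H\"older linear functional derivatives.
Cavallazzi \cite{Ca} adapted their method to stable noise. Huang \cite{Hu}
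obtained rates in $L^\eta$-Wasserstein distances for interacting diffusion
coefficients.

The dependence on $k$ is usually measured by the relative entropy
$H(p^{k,N}_t|p_t^{\otimes k})$. The method of Jabin and Wang \cite{JW} gives
the order $k/N$. Lacker \cite{La} found the optimal order $k^2/N^2$ for
pairwise drifts and constant diffusion. Arnese and Lacker \cite{AL} recently
reached this order for non-linear drifts with six bounded derivatives (fewer
in low dimension), still with constant diffusion and with a sub-Gaussian
initial law. They expect that six derivatives are not necessary, and show by
an example that Lipschitz dependence is not sufficient. Less is known when
the interaction enters the noise. On the torus, Grass, Guillin and Poquet
\cite{GGP} obtain $k^2/N^2$ for a pairwise diffusion kernel with bounded
divergence, provided its oscillation is smaller than the ellipticity
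constant. Jiang and Mo \cite{JM} obtain $k/N$ without smallness, for a diagonal
$W^{2,\infty}$ kernel and a positive classical limit density.

\medskip
Our first result holds for bounded H\"older coefficients with one linear
functional derivative that is Lipschitz in the measure. For every initial law
and all $1\le k\le N$,
\begin{equation}\label{intro}
|p^{k,N}_t-p_t^{\otimes k}|\le\frac{K_k}{N}\big(g(ct,\cdot)*\mu\big)^{\otimes k},
\qquad
H(p^{k,N}_t\,|\,p_t^{\otimes k})\le K\frac{k^2}{N^2}.
\end{equation}
For $k=1$, this removes from \eqref{CF} the third derivative, the moment
condition, the weight $|x|$ and the singularity at $t=0$. The entropy bound
requires neither differentiability in space nor smallness of the interaction.

Our second result shows that differentiability in the measure is needed only
to control a one-particle bias. If the coefficients are merely Lipschitz in
the measure, \eqref{intro} holds with $p_t$ replaced by the density of the
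linear diffusion with coefficients $\E\,a(t,x,\mu^N_t)$ and
$\E\,b(t,x,\mu^N_t)$. Two-sided Gaussian bounds for $p_t^{k,N}$, uniform in $N$,
hold under the same assumption.

Our third result covers the intermediate range. When the derivative is
$\theta$-H\"older in the measure, the bias is of order $N^{-\theta}$.
Examples show that the resulting rates are optimal among bounds uniform in the
initial law. In particular \eqref{intro} fails for every $\theta<1$.

We treat bounded H\"older drifts, time marginals and a finite horizon. Thus we
do not recover the results of \cite{JW,La,AL} on singular or unbounded
drifts, path laws or long times. Nor do we revisit the first order expansion
and the pathwise estimates of \cite{CF1}.

\medskip
As in \cite{CF1}, we apply It\^o's formula to a heat kernel whose coefficients
depend on the current configuration. There, the coefficients are those of the
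McKean--Vlasov flow started from $\mu^N_s$, and this flow must be
differentiated twice. We use instead the conditional expectations
$\E[(a,b)(r,\cdot,\mu^N_r)\,|\,\mathcal F_s]$. They are martingales in $s$, so
only their first derivatives contribute. A similar use of conditional
expectations appears in Al\`os's decomposition of option prices \cite{Al}. We
bound these derivatives by Schauder's freezing argument, applied to one
particle at a time. The coordinatewise seminorms involved are in the spirit
of \cite[Chapter I]{Li} and of infinite-dimensional H\"older estimates such as
\cite{ABP}. Finally, the entropy bound rests on estimates of logarithmic
derivatives of heat kernels. For smooth coefficients, such estimates in the
space variable go back to Sheu \cite{Sh}.

Section \ref{s:prel} introduces the regularity classes and the heat kernel
estimates. The assumptions and results are stated in Section \ref{s:main}.
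Section \ref{s:kolm} studies the backward Kolmogorov equation of \eqref{PS},
and Section \ref{s:poc} proves the theorems. The logarithmic derivative
estimates are proved in the appendix.

\subsection*{Notations}
We fix $T>0$, $\alpha\in(0,1)$ and $\lambda,L\ge1$. The constants $K,c$ depend
only on $d,T,\alpha,\lambda,L$ and on the fixed exponents in the statement at
hand, and $K_k$ may also depend on $k$. No constant depends on $N$, $\mu$ or
$t$. We set
\[
g(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)},\qquad R(t,x)=1+|x|^2/t .
\]
The $\beta$-H\"older seminorm on $\R^d$ is $[f]_\beta$, and
$\|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha$. \emph{Smooth} means bounded with
bounded derivatives of all orders. Measures are identified with their
densities, and inequalities between densities hold almost everywhere. We
write $\bx=(x_1,\dots,x_N)$, $m_\bx=N^{-1}\sum_j\delta_{x_j}$ and
$\nabla_j=\nabla_{x_j}$. The notation $\bx\sim_i\bx'$ means that $x_j=x'_j$ for
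all $j\ne i$.

\section{Preliminaries: regularity in the measure and sensitivity of heat kernels}
\label{s:prel}

\subsection{Regularity in the measure}
We equip $\mathcal P(\R^d)$ with the distance
$d_\alpha(m,m')=\sup\{\langle m-m',f\rangle:\|f\|_{C^\alpha}\le1\}$. It is
complete, it metrizes weak convergence, and
\begin{equation}\label{onepoint}
d_\alpha(m_\bx,m_{\bx'})\le\tfrac2N\,(|x_i-x_i'|^\alpha\wedge1)
\qquad\text{if }\bx\sim_i\bx'.
\end{equation}

\begin{definition}
Let $\theta\in(0,1]$. A map $\Phi:\mathcal P(\R^d)\to\R$ belongs to
$\mathcal C^{1,\theta}$ if there is a function $\frac{\delta\Phi}{\delta m}(m)(y)$
such that, for all $m,m'$,
\begin{gather*}
\Phi(m')-\Phi(m)=\int_0^1\Big\langle m'-m,
\frac{\delta\Phi}{\delta m}\big((1-\tau)m+\tau m'\big)\Big\rangle\,d\tau,\\
\Big\|\frac{\delta\Phi}{\delta m}(m)\Big\|_{C^\alpha}\le L,\qquad
\Big\|\frac{\delta\Phi}{\delta m}(m)-\frac{\delta\Phi}{\delta m}(m')\Big\|_\infty
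\le L\,d_\alpha(m,m')^\theta .
\end{gather*}
\end{definition}

\subsection{Heat kernels and their dependence on the coefficients}
A \emph{field} is a continuous pair $h=(h^a,h^b)$ of functions of $(t,x)$,
with $h^a$ a symmetric matrix and $h^b$ a vector. We put
\[
\cA^h_t=\tfrac12h^a(t,\cdot):\nabla^2+h^b(t,\cdot)\cdot\nabla,\qquad
\|h(t)\|_*=\|h^a(t,\cdot)\|_{C^\alpha}+\|h^b(t,\cdot)\|_\infty ,
\]
and $\|h\|_{*,T}=\sup_{t\le T}\|h(t)\|_*$. Up to a dimensional constant,
$\|\cdot\|_*$ is the supremum of the absolute values of the linear forms
\[
h\mapsto h^a_{ij}(x),\qquad h\mapsto h^b_i(x),\qquad
h\mapsto |x-x'|^{-\alpha}\big(h^a_{ij}(x)-h^a_{ij}(x')\big).
\]
We call $\mathscr E$ the family of these forms.

Let $\cG$ be the convex set of fields $\gamma$ with
$\lambda^{-1}I\le\gamma^a\le\lambda I$ and $\|\gamma(t,\cdot)\|_{C^\alpha}\le L$.
We keep this notation for fields defined on a subinterval of $[0,T]$. For
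$\gamma\in\cG$, the diffusion generated by $\cA^\gamma$ has a transition
density $p^\gamma(s,t,x,z)$, continuous in $(x,z)$. There is $c_0\in(0,1)$
such that, with $\tau=t-s$ and $n=0,1,2$,
\begin{equation}\label{gauss}
p^\gamma\ge K^{-1}\tau^{-d/2}e^{-|z-x|^2/(c_0\tau)},\qquad
|\nabla^n_xp^\gamma|\le K\tau^{-(d+n)/2}e^{-c_0|z-x|^2/\tau};
\end{equation}
see \cite{Fr} and \cite[Theorem 1.2]{MPZ}. We take $c\ge1/c_0$. Then
$R(\tau,z-x)^np^\gamma\le Kg(c\tau,z-x)$ for each fixed power $n$.

Mollification preserves $\cG$, and the corresponding diffusions converge in
law \cite[Theorem 11.1.4]{SV}. Let $\mu^\gamma_t$ be the law at time $t$ of
the diffusion generated by $\cA^\gamma$ and started from $\mu$. By
\eqref{gauss} and $\int\nabla_x^np^\gamma\,dz=0$, we have
$|\nabla_x^n\int p^\gamma f\,dz|\le K\tau^{(\alpha-n)/2}[f]_\alpha$ for $n=1,2$.
Duhamel's formula and mollification therefore give
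\begin{equation}\label{stab}
d_\alpha(\mu^\gamma_t,\mu_t^{\gamma'})\le
K\int_0^t(t-r)^{\alpha/2-1}\|\gamma(r)-\gamma'(r)\|_*\,dr,
\qquad\gamma,\gamma'\in\cG .
\end{equation}

For smooth fields, $p^\gamma$ depends smoothly on parameters. We write
$\partial_h^jp^\gamma=\frac{d^j}{d\zeta^j}p^{\gamma+\zeta h}|_{\zeta=0}$. The
next proposition bounds these derivatives by $p^\gamma$ itself. A Gaussian
majorant would not suffice for the entropy, because the two Gaussian
functions in \eqref{gauss} have different variances.

\begin{prop}\label{p:log}
There is $\nu\ge1$, depending only on $d,T,\alpha,\lambda,L$, with the
following property. Let $\gamma\in\cG$ be smooth, let
$\vartheta\in\{0,\frac{1-\alpha}2\}$, and let $h$ be a smooth field with
$\|h(r)\|_*\le(r-s)^{-\vartheta}$ for $s<r\le t$. Then, for $n\in\{0,1\}$ and
$n+j\le2$,
\[
|\nabla_x^n\partial_h^jp^\gamma(s,t,x,z)|\le
K(t-s)^{-n/2-j\vartheta}\,R(t-s,z-x)^\nu\,p^\gamma(s,t,x,z).
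\]
\end{prop}

The proof is in Appendix \ref{app}. Integrating along a segment and
mollifying, we deduce for all $\gamma,\gamma'\in\cG$, at the point $(0,t,x,z)$,
\begin{equation}\label{lip}
\Big|\log\frac{p^\gamma}{p^{\gamma'}}\Big|\le K\|\gamma-\gamma'\|_{*,T}\,R(t,z-x)^\nu,
\qquad
|p^\gamma-p^{\gamma'}|\le K\|\gamma-\gamma'\|_{*,T}\,g(ct,z-x).
\end{equation}

\section{Assumptions and main results}\label{s:main}

\subsection{Assumptions and well-posedness}
Write $\Gamma=(a,b)$.
\begin{itemize}
\item[\Hyp0] For every $m$, the field $\Gamma(\cdot,\cdot,m)$ belongs to $\cG$.
For all $t,m,m'$,
\[
\|\Gamma(t,\cdot,m)-\Gamma(t,\cdot,m')\|_*\le L\,d_\alpha(m,m').
\]
\item[\Hyp\theta] (For $0<\theta\le1$.) Assumption \Hyp0 holds, and
$m\mapsto\ell(\Gamma(t,\cdot,m))$ belongs to $\mathcal C^{1,\theta}$ for all
$t\in[0,T]$ and $\ell\in\mathscr E$.
\end{itemize}

\begin{remark}
The assumptions (HE) and (HR$_+$) of \cite{CF1}, which involve two functional
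derivatives, imply \Hyp1 with $\alpha=\eta/2$. Indeed, the rectangular
increments of a jointly $\eta$-H\"older function of $(x,y)$ are bounded by
\[
K\min(|x-x'|^\eta,|y-y'|^\eta)\le K|x-x'|^{\eta/2}|y-y'|^{\eta/2}.
\]
Apply this to $\delta a/\delta m$ and $\delta^2a/\delta m^2$, with $y$ the last
variable. No increment in $x$ is needed for the derivatives of $b$. Estimate
\eqref{CF} is proved in \cite{CF1} under the stronger assumption (HR$_{++}$).
\end{remark}

Under \Hyp0, the system \eqref{PS} is weakly well posed \cite{SV}. So is
\eqref{MV}, by \eqref{stab} and Picard iteration on the flow of marginals.
The two fields
\[
\bar\gamma(t,x)=\E\,\Gamma(t,x,\mu^N_t),\qquad \gamma^\infty(t,x)=\Gamma(t,x,\mu_t)
\]
belong to $\cG$, and $\mu_t=\mu_t^{\gamma^\infty}$. We denote by $\bar p^N_t$ the
density of $\mu_t^{\bar\gamma}$ and set $G_t=g(ct,\cdot)*\mu$.

\subsection{Propagation of chaos estimates}
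In the next two theorems, $\mu\in\mathcal P(\R^d)$, $t\in(0,T]$ and
$1\le k\le N$ are arbitrary.

\begin{theorem}\label{t:A}
Assume \Hyp0. Then
\begin{gather}
K_k^{-1}\big(g(t/K_k,\cdot)*\mu\big)^{\otimes k}\le p_t^{k,N}\le K_k\,G_t^{\otimes k},
\label{A1}\\
|p^{k,N}_t-(\bar p^N_t)^{\otimes k}|\le\frac{K_k}N\,G_t^{\otimes k},\qquad
H\big(p^{k,N}_t\,\big|\,(\bar p^N_t)^{\otimes k}\big)\le K\frac{k^2}{N^2}.
\label{A2}
\end{gather}
\end{theorem}

Among product measures, the product of the marginals minimizes the relative
entropy. Hence also $H(p_t^{k,N}|(p_t^{1,N})^{\otimes k})\le Kk^2/N^2$ under
\Hyp0 alone.

To compare with the limit, let $\bar\bX=(\bar X^1,\dots,\bar X^N)$ consist of
independent copies of $X$, and put
$\varepsilon_N=\sup_{t\le T}\E\,d_\alpha(m_{\bar\bX_t},\mu_t)$. This sampling
error tends to zero because $(\mu_t)_{t\le T}$ is tight.

\begin{theorem}\label{t:B}
Assume \Hyp\theta\ for some $\theta\in[0,1]$. Set $\delta_N=N^{-\theta}$ if
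$\theta>0$, and $\delta_N=\varepsilon_N$ if $\theta=0$. Then
\begin{equation}\label{B1}
|p^{k,N}_t-p_t^{\otimes k}|\le K_k\Big(\frac1N+\delta_N\Big)G_t^{\otimes k},\qquad
H(p^{k,N}_t\,|\,p_t^{\otimes k})\le K\Big(\frac{k^2}{N^2}+k\,\delta_N^2\Big).
\end{equation}
If $\theta>0$, then moreover $|\E\,\Phi(\mu^N_t)-\Phi(\mu_t)|\le KN^{-\theta}$
for every $\Phi\in\mathcal C^{1,\theta}$.
\end{theorem}

For $\theta=1$ this is \eqref{intro}. Pinsker's inequality then gives
$\|p_t^{k,N}-p_t^{\otimes k}\|_{L^1}\le Kk/N$, and the entropy of the whole
system is bounded uniformly in $N$.

\begin{theorem}\label{t:C}
Let $d=2$, $T=1$ and $a=I$.
\begin{itemize}
\item[(i)] There is a drift satisfying \Hyp\theta\ for every $\theta\in[0,1]$
such that, for $\mu=\delta_0$ and all $k\le N$, one has $\bar p^N_1=p_1$ and
$H(p_1^{k,N}|p_1^{\otimes k})\ge K^{-1}k^2/N^2$.
\item[(ii)] For each $\theta\in(0,1]$ there is a drift satisfying \Hyp\theta\
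such that, for $N$ large, $\mu=\mathrm{Unif}[0,N]\otimes\delta_0$ and all $k\le N$,
\[
H(p_1^{k,N}|p_1^{\otimes k})\ge K^{-1}kN^{-2\theta},\qquad
\big\|(p_1^{1,N}-p_1)/G_1\big\|_\infty\ge K^{-1}N^{-\theta}.
\]
\end{itemize}
\end{theorem}

\section{The backward Kolmogorov equation of the particle system}\label{s:kolm}

Assume \Hyp0. By \eqref{onepoint}, the function
$\Gamma^N(t,x,\bx)=\Gamma(t,x,m_\bx)$ is symmetric in $\bx$ and satisfies
\begin{equation}\label{S}
\Gamma^N(\cdot,\cdot,\bx)\in\cG,\qquad
\|\Gamma^N(t,\cdot,\bx)-\Gamma^N(t,\cdot,\bx')\|_*\le
\frac{2L}N(|x_i-x_i'|^\alpha\wedge1)\quad\text{if }\bx\sim_i\bx'.
\end{equation}
Extend $\Gamma^N$ as a constant in time on each side of $[0,T]$, and convolve
it in all variables with a symmetric product mollifier. This preserves
\eqref{S} and the symmetry. The mollified coefficients converge locally
uniformly, so the particle systems converge in law
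\cite[Theorem 11.1.4]{SV}. The averaged fields $\E\,\Gamma^N(t,x,\bX_t)$ then
converge to $\bar\gamma$, and the associated diffusions converge in law.

\emph{In this section $\Gamma^N$ is any smooth symmetric function satisfying
\eqref{S}.} The particle system $\bX$ has generator
\[
\bL_t=\sum_{j=1}^N\big(\tfrac12a_j:\nabla_j^2+b_j\cdot\nabla_j\big),\qquad
(a_j,b_j)=\Gamma^N(t,x_j,\bx),
\]
and transition operators $\bP_{s,t}$. No constant depends on the smoothness of
$\Gamma^N$.

\subsection{Derivative estimates uniform in the number of particles}
For $\beta\in(0,1)$ and a function $\varphi$ on $(\R^d)^N$, set
\[
\co{\varphi}_\beta=\max_i\sup_{\bx\sim_i\bx'}
\frac{|\varphi(\bx)-\varphi(\bx')|}{|x_i-x_i'|^\beta\wedge1}.
\]

\begin{prop}\label{p:sch}
Let $\varphi$ be smooth and $u_s=\bP_{s,t}\varphi$. For all $i$, $n\in\{1,2\}$
and $\bx\sim_i\bx'$,
\[
\|\nabla_i^nu_s\|_\infty\le K(t-s)^{(\beta-n)/2}\co\varphi_\beta,\qquad
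|u_s(\bx)-u_s(\bx')|\le K\co\varphi_\beta .
\]
\end{prop}

\begin{proof}
Assume $\co\varphi_\beta=1$. The function
$D(s)=\max_j(\|\nabla_ju_s\|_\infty+\|\nabla_j^2u_s\|_\infty)$ is bounded, by
smoothness. Fix $i$ and $\bx$. Define $\bL^0$, acting on functions of $\bw$,
by replacing $w_i$ with the constant $x_i$ wherever it occurs in the
coefficients of $\bL$. Let $\bP^0$ be the associated transition operators.
Then
\begin{equation}\label{duh}
u_s=\bP^0_{s,t}\varphi+\int_s^t\bP^0_{s,r}F_r\,dr,\qquad F_r=(\bL_r-\bL^0_r)u_r .
\end{equation}
By \eqref{S}, the replacement changes the coefficients of particle $j\ne i$
by at most $\frac KN(|w_i-x_i|^\alpha\wedge1)$, and those of particle $i$ by
at most $K(|w_i-x_i|^\alpha\wedge1)$. Hence
\[
|F_r(\bw)|\le K(|w_i-x_i|^\alpha\wedge1)\,D(r).
\]

Under $\bP^0$, the particles $j\ne i$ solve an equation that involves neither
the position nor the noise of particle $i$. Given their paths, the increment
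of particle $i$ over $[s,r]$ is Gaussian and its law does not depend on its
starting point. Its mean is at most $K(r-s)$ in norm, and its covariance lies
between $\lambda^{-1}(r-s)I$ and $\lambda(r-s)I$. Differentiating this
Gaussian density shows that, for $\beta'\in(0,1)$,
\[
|F(\bw)|\le|w_i-x_i|^{\beta'}\ \text{ for all }\bw
\quad\Longrightarrow\quad
|\nabla_i^n\bP^0_{s,r}F(\bx)|\le K(r-s)^{(\beta'-n)/2}.
\]
Let $\varphi^0(\bw)$ be $\varphi(\bw)$ with $w_i$ replaced by $x_i$. Then
$\bP^0_{s,t}\varphi^0$ does not depend on the $i$-th variable, and
$|\varphi-\varphi^0|\le|w_i-x_i|^\beta\wedge1$. Therefore \eqref{duh} gives
\begin{equation}\label{volt}
|\nabla_i^nu_s(\bx)|\le K(t-s)^{(\beta-n)/2}+K\int_s^t(r-s)^{(\alpha-n)/2}D(r)\,dr .
\end{equation}
Take the supremum over $\bx,i,n$. The singular Gr\"onwall lemma yields
$D(s)\le K(t-s)^{\beta/2-1}$. Inserting this in \eqref{volt} proves the
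case $n=1$. Finally, \eqref{duh} gives
$|u_s(\bx)-u_s(\bx')|\le2+K\int_s^tD(r)\,dr\le K$.
\end{proof}

\subsection{An approximate fundamental solution}
For $r\in[s,T]$, define the predicted coefficients
\[
v_s(\bx)(r,x)=\E\big[\Gamma^N(r,x,\bX_r)\,\big|\,\bX_s=\bx\big].
\]
The field $v_s(\bx)$ belongs to $\cG$ and is smooth in all its variables. It
satisfies
\begin{equation}\label{veq}
(\partial_s+\bL_s)v_s=0,\qquad v_s(\bx)(s,\cdot)=\Gamma^N(s,\cdot,\bx).
\end{equation}
For $\ell\in\mathscr E$, the function $\varphi(\bx)=\ell(\Gamma^N(r,\cdot,\bx))$
has $\co\varphi_\alpha\le K/N$. Proposition \ref{p:sch} thus gives, for
$\bx\sim_j\bx'$,
\begin{equation}\label{vest}
\|\nabla_jv_s(\bx)(r)\|_*\le\frac KN(r-s)^{(\alpha-1)/2},\qquad
\|v_s(\bx)(r)-v_s(\bx')(r)\|_*\le\frac KN .
\end{equation}
Fix $t$ and $k$. For $s<t$ and $\bz\in(\R^d)^k$, put
\[
\mathcal M^\gamma(s,\bx,\bz)=\prod_{i=1}^kp^\gamma(s,t,x_i,z_i),\qquad
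M(s,\bx,\bz)=\mathcal M^{v_s(\bx)}(s,\bx,\bz),\qquad R_i=R(t-s,z_i-x_i).
\]
Given $(\gamma,s,\bx)$, we call a function $U(\bz)$ \emph{admissible} if
\[
U=\sum_{i\le k}u_i(z_i)+\sum_{i\ne l\le k}u_{il}(z_i,z_l),\qquad
|u_i|\le R_i^\nu,\quad|u_{il}|\le R_i^\nu R_l^\nu ,
\]
and each $u_{il}$ has mean zero in each of its two variables under the product
law $\mathcal M^\gamma\,d\bz$.

\begin{lem}\label{l:gen}
For each $(s,\bx)$ there is an admissible $U$ such that
\[
(\partial_s+\bL_s)M=\frac KN(t-s)^{\alpha/2-1}\,UM .
\]
Likewise, $\partial_h^2\mathcal M^\gamma=K\|h\|_{*,T}^2\,U\mathcal M^\gamma$ with
$U$ admissible, for all smooth $\gamma\in\cG$ and smooth $h$.
\end{lem}

\begin{proof}
Let $\sigma_{je}$, $1\le e\le d$, be the columns of $a_j^{1/2}$ at $(s,\bx)$.
Put $h_{je}=\sigma_{je}\cdot\nabla_jv_s(\bx)$ and $\gamma=v_s(\bx)$, and apply
the chain rule. The terms in which $\gamma$ is not differentiated cancel, by
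the backward equation of $p^\gamma$ and the second identity in \eqref{veq}.
The derivative in the direction $(\partial_s+\bL_s)v_s$ vanishes by the first
identity. What remains is
\[
(\partial_s+\bL_s)M=\frac12\sum_{j\le N}\sum_e\partial^2_{h_{je}}\mathcal M^\gamma
+\sum_{i\le k}\sum_e\sigma_{ie}\cdot\nabla_i\partial_{h_{ie}}\mathcal M^\gamma .
\]
Write $p_i=p^\gamma(s,t,x_i,z_i)$. After division by $M$, the terms depending
on one variable and on two variables are respectively
\[
\frac12\sum_{j,e}\frac{\partial^2_{h_{je}}p_i}{p_i}
+\sum_e\frac{\sigma_{ie}\cdot\nabla\partial_{h_{ie}}p_i}{p_i},
\qquad
\frac12\sum_{j,e}\frac{\partial_{h_{je}}p_i}{p_i}\frac{\partial_{h_{je}}p_l}{p_l}
+\sum_e\frac{\sigma_{ie}\cdot\nabla p_i}{p_i}\frac{\partial_{h_{ie}}p_l}{p_l}.
\]
Apply Proposition \ref{p:log} with $\vartheta=(1-\alpha)/2$, using
\eqref{vest}. Up to the factors $R_i^\nu$ and $R_i^\nu R_l^\nu$, both
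expressions are bounded by
\[
KN\cdot N^{-2}(t-s)^{\alpha-1}+KN^{-1}(t-s)^{\alpha/2-1}\le KN^{-1}(t-s)^{\alpha/2-1}.
\]
The centering follows by differentiating $\int p_i\,dz_i=1$. The second
assertion follows in the same way, with $\vartheta=0$.
\end{proof}

An admissible function has $k^2$ terms, but its size is of order $k$. The
proof is a standard decoupling argument; see \cite{dG}.

\begin{lem}\label{l:mom}
Let $U$ be admissible. Then $|U|\le(\sum_iR_i)^{2\nu}$. For $q\ge2$ and
$0\le f\le1$,
\[
\int f\,|U|\,\mathcal M^\gamma d\bz\le
K\Psi(q)\Big(\int f\mathcal M^\gamma d\bz\Big)^{1-1/q},
\qquad\Psi(q)=q\big(k+\sqrt k\,q^{2\nu+1}\big),
\]
where $K$ depends neither on $k$ nor on $q$.
\end{lem}

\begin{proof}
The pointwise bound follows from $R_i\ge1$. By H\"older's inequality, it
remains to show that $\|U\|_q\le K\Psi(q)$ under $\mathcal M^\gamma d\bz$. The
$R_i$ are independent, and $\|R_i\|_q\le Kq$ by \eqref{gauss}. Let
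$S=\sum_iR_i^{2\nu}$. Symmetrization and Khintchine's inequality give
\[
\|S\|_q\le\|S\|_1+2\sqrt q\Big(\sum_i\|R_i^{2\nu}\|_q^2\Big)^{1/2}\le K\Psi(q)/q .
\]
The sum of the $u_i$ is bounded by $S$. The sum of the $u_{il}$ is four times
the average, over subsets $I\subset\{1,\dots,k\}$, of
$U_I=\sum_{i\in I,\,l\notin I}u_{il}$. Symmetrize in the variables of $I$
conditionally on the others, then in the remaining variables. With
independent signs $\epsilon_i$, Bonami's inequality gives
\[
\|U_I\|_q\le4\Big\|\sum_{i\in I,\,l\notin I}\epsilon_i\epsilon_lu_{il}\Big\|_q
\le4q\Big\|\Big(\sum_{i\ne l}u_{il}^2\Big)^{1/2}\Big\|_q\le4q\|S\|_q.\qedhere
\]
\end{proof}

\section{Propagation of chaos}\label{s:poc}

Let $J^k_t$ be the joint law of $(\xi^i,X^i_t)_{i\le k}$, and let
$\Pi_t^\gamma(dx,dz)=\mu(dx)p^\gamma(0,t,x,z)\,dz$. We shall prove \eqref{A2}
in the stronger form
\begin{equation}\label{joint}
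|J^k_t-(\Pi_t^{\bar\gamma})^{\otimes k}|\le
\frac{K_k}N\big(\mu(dx)g(ct,z-x)dz\big)^{\otimes k},\qquad
H\big(J_t^k\,\big|\,(\Pi_t^{\bar\gamma})^{\otimes k}\big)\le K\frac{k^2}{N^2}.
\end{equation}
The following lemma will be used twice to change the reference measure.

\begin{lem}\label{l:ref}
Let $\gamma,\gamma'\in\cG$. Evaluate the kernels at $(0,t,x,\cdot)$, and put
$g=g(ct,\cdot-x)$ and $\phi=\log(p^\gamma/p^{\gamma'})$. If a density $\rho$
satisfies $|\rho-p^\gamma|\le Kg/N$, then
$\int\phi\rho\le K(N^{-2}+\int\phi^2g)$.
\end{lem}

\begin{proof}
We have $\int\phi p^{\gamma'}\le0$ and
$|p^\gamma-p^{\gamma'}|\le|\phi|\max(p^\gamma,p^{\gamma'})\le K|\phi|g$. Hence
$\int\phi\rho\le\int|\phi|\,|\rho-p^{\gamma'}|\le K\int(|\phi|/N+\phi^2)g$.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}
Inequalities between measures are preserved by weak limits, and the relative
entropy is jointly lower semicontinuous. It therefore suffices to prove
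\eqref{A1} and \eqref{joint} in the smooth setting of Section \ref{s:kolm}.

Write $\E_j=\E[\,\cdot\,|\,\xi^1,\dots,\xi^j]$, $\xi^{[k]}=(\xi^1,\dots,\xi^k)$ and
\[
\gamma_j=\E_j\,v_0(\bX_0),\qquad\Delta_j=\gamma_j-\gamma_{j-1},\qquad
Q^\gamma=\mathcal M^\gamma(0,\bX_0,\cdot).
\]
Then $\gamma_j\in\cG$, $\gamma_0=\bar\gamma$ and $\E_{j-1}\Delta_j=0$. By
\eqref{vest} and the independence of the $\xi^i$,
$\|\Delta_j\|_{*,T}\le K/N$. Since $\partial_hQ^\gamma$ is linear in $h$,
\begin{equation}\label{cent}
\E_{j-1}\,\partial_{\Delta_j}Q^{\gamma_{j-1}}=0\qquad\text{for }j>k .
\end{equation}
Let $\pi_t$ be the conditional law of $(X^1_t,\dots,X^k_t)$ given $\bX_0$, and
let $\rho_s(\bz)=\E_NM(s,\bX_s,\bz)$ for $s<t$. Then $\rho_0=Q^{\gamma_N}$,
and $\rho_s\to\pi_t$ weakly as $s\uparrow t$, by \eqref{gauss}. The gradient of
$M$ in $\bx$ is bounded for $s$ away from $t$. It\^o's formula and Lemma
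\ref{l:gen} therefore give
\begin{equation}\label{ito}
\partial_s\rho_s(\bz)=\frac KN(t-s)^{\alpha/2-1}\,\E_N\big[(UM)(s,\bX_s,\bz)\big].
\end{equation}

\medskip\noindent\emph{Step 1: pointwise estimates.}
Let $\bg_t=g(ct,\cdot)^{\otimes k}$. By \eqref{ito}, \eqref{gauss} and the
pointwise bound on $U$,
\begin{equation}\label{pt0}
|\pi_t-Q^{\gamma_N}|\le\frac{K_k}N\int_0^t(t-s)^{\alpha/2-1}\,\pi_s*\bg_{t-s}\,ds .
\end{equation}
We have $Q^{\gamma_N}\le K_k\bg_t(\cdot-\xi^{[k]})$. Iterate the resulting upper
bound on $\pi_t$; the mass of the remainder tends to zero. This gives
$\pi_t\le K_k\bg_t(\cdot-\xi^{[k]})$, hence the upper bound in \eqref{A1}.
Returning to \eqref{pt0},
\begin{equation}\label{pt1}
|\pi_t-Q^{\gamma_N}|\le\frac{K_k}N\,t^{\alpha/2}\,\bg_t(\cdot-\xi^{[k]}).
\end{equation}
For $j>k$, Taylor's formula, \eqref{cent} and Lemma \ref{l:gen} give
\begin{equation}\label{pt2}
|\E_{j-1}Q^{\gamma_j}-Q^{\gamma_{j-1}}|\le K_kN^{-2}\,\bg_t(\cdot-\xi^{[k]}).
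\end{equation}
Summing over $j$, we obtain
\begin{equation}\label{pt3}
|\E_n\pi_t-Q^{\gamma_n}|\le\frac{K_k}N\,\bg_t(\cdot-\xi^{[k]}),\qquad k\le n\le N.
\end{equation}
Since $\|\gamma_k-\gamma_0\|_{*,T}\le Kk/N$, the case $n=k$ and \eqref{lip}
prove the first estimate in \eqref{joint}.

Estimate \eqref{pt1} holds from any initial time and configuration. Combined
with \eqref{gauss}, it provides $t_k>0$ with the following property. After a
time step $\tau\le t_k$, the conditional density of the first $k$ particles,
given the past of the whole system, is at least $K_k^{-1}\tau^{-kd/2}$ within
distance $3\sqrt\tau$ of their previous position. Take
$n=\lceil T/t_k+|\bz-\xi^{[k]}|^2/t\rceil$ steps of length $\tau=t/n$, through
balls of radius $\sqrt\tau$ equally spaced along the segment from $\xi^{[k]}$
to $\bz$. This gives $\pi_t(\bz)\ge K_k^{-n}t^{-kd/2}$, hence the lower bound in
\eqref{A1}.

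\medskip\noindent\emph{Step 2: a rough upper bound, explicit in $k$.}
Let $\Sigma=\sum_{i\le k}R_i$ and $\Sigma_0=Ak(1+\log\frac t{t-s})$. By
\eqref{gauss}, $M\le K^k(t-s)^{-kd/2}e^{-c_0\Sigma}$. Choose the constant $A$,
independent of $k$, so that $\Sigma^{2\nu}M\le t^{-kd/2}$ on
$\{\Sigma>\Sigma_0\}$. Then \eqref{ito} gives
\[
\partial_s\rho_s\le K(t-s)^{\alpha/2-1}\,\Sigma_0^{2\nu}\,(\rho_s+t^{-kd/2}).
\]
By Gr\"onwall's lemma,
\begin{equation}\label{crude}
\pi_t\le\exp(Kk^{2\nu})\,t^{-kd/2}.
\end{equation}

\medskip\noindent\emph{Step 3: probabilities of sets.}
In this step and the next we fix $\xi^{[k]}$ and write
\[
P=\E_k\pi_t,\qquad Q=Q^{\gamma_k},\qquad\epsilon=k/N,\qquad\kappa=1/(4\nu+2).
\]
We claim that, for every Borel set $A$,
\begin{align}
|P(A)-Q(A)|&\le K\epsilon\,\big(Q(A)^{3/4}+\epsilon^3\big),\label{set1}\\
P(A)&\le e^2\big(Q(A)^{1/K}+e^{-N^\kappa/K}\big).\label{set2}
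\end{align}
By approximation, we may replace $\mathbf 1_A$ with a continuous
$f\not\equiv0$ taking values in $[0,1]$.

For $k<j\le N$ and $\tau\in[0,1]$, let
$y_j(\tau)=\E_k\int fQ^{\gamma_{j-1}+\tau\Delta_j}$. Then $y_j'(0)=0$ by
\eqref{cent}. Lemmas \ref{l:gen} and \ref{l:mom} and Jensen's inequality give
$|y_j''|\le KN^{-2}\Psi(q)y_j^{1-1/q}$. Similarly, by \eqref{ito}, the function
$\tilde y(s)=\E_k\int f\rho_s$ satisfies
$|\tilde y'|\le KN^{-1}(t-s)^{\alpha/2-1}\Psi(q)\tilde y^{1-1/q}$.

Run through $y_{k+1},\dots,y_N$, each in time $1/N$, and then through
$\tilde y$ with the clock $(t-s)^{\alpha/2-1}ds$. We obtain an absolutely
continuous path $y$ from $Qf$ to $Pf$, on an interval of length at most $K$.
Let $y^*$ be its running maximum. Almost everywhere,
\begin{equation}\label{ode}
(y^*)'\le|y'|\le\frac{K\Psi(q)}N\,(y^*)^{1-1/q}\qquad\text{for all }q\ge2 .
\end{equation}

Take first $q=4$, so that $\Psi(4)/N\le K\epsilon$. Then
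$(y^*)^{1/4}\le(Qf)^{1/4}+K\epsilon$. Inserting this in \eqref{ode} proves
\eqref{set1}.

Next let $\Lambda=\log(e^2/y^*)$, which is nonincreasing and at least $2$. Take
$q=\Lambda$, so that $(y^*)^{-1/q}\le e$. If $\Lambda\le N^\kappa$, then
$\Psi(\Lambda)/N\le2\Lambda$, and so $-\Lambda'\le K\Lambda$. The final value
of $\Lambda$ is thus at least $K^{-1}\min(\Lambda(0),N^\kappa)$. This proves
\eqref{set2}.

\medskip\noindent\emph{Step 4: the conditional entropy.}
Let $F=dP/dQ$. Apply \eqref{set1} to the sets $\{F-1>u\}$ and $\{1-F>u\}$, for
$0<u\le1$. This gives $Q(|F-1|>u)\le K\epsilon^4u^{-4}$. Consequently,
\begin{equation}\label{bulk}
\int_{\{F\le2\}}(F-1)^2\,dQ\le K\epsilon^2,\qquad P(F>2)\le K\epsilon^4 .
\end{equation}
Since $Q(F>e^u)\le e^{-u}$, estimate \eqref{set2} gives
$P(\log F>u)\le Ke^{-u/K}$ for $0\le u\le N^\kappa$. By \eqref{crude} and
\eqref{gauss},
\[
\log F(\bz)\le KN^{2\nu}+K|\bz-\xi^{[k]}|^2/t .
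\]
The coefficients are bounded, so $\int(\log_+F)^4dP\le KN^{8\nu}$. Split
according to whether $\log F\le N^\kappa$, and use the Cauchy--Schwarz
inequality on the complement:
\[
\int(\log_+F)^2\,dP\le K+KN^{4\nu}e^{-N^\kappa/K}\le K .
\]
Now $F\log F-F+1$ is at most $(F-1)^2$, and at most $F\log F$ when $F>2$. With
\eqref{bulk}, we conclude that
\begin{equation}\label{cond}
H(P|Q)\le K\epsilon^2+P(F>2)^{1/2}\Big(\int(\log_+F)^2dP\Big)^{1/2}\le K\epsilon^2 .
\end{equation}

\medskip\noindent\emph{Step 5: the first $k$ initial positions.}
Let $\phi(z)=\log(p^{\gamma_k}/p^{\gamma_0})(0,t,\xi^1,z)$. By exchangeability,
\[
H\big(J^k_t\,\big|\,(\Pi_t^{\bar\gamma})^{\otimes k}\big)=\E\,H(P|Q)+k\,\E\,\phi(X^1_t).
\]
Write $R=R(t,z-\xi^1)$. By Proposition \ref{p:log} and Taylor's formula,
\[
\Big|\phi(z)-\sum_{j=2}^k
\frac{\partial_{\Delta_j}p^{\gamma_{j-1}}}{p^{\gamma_{j-1}}}(0,t,\xi^1,z)\Big|
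\le K\Big(\frac1N+\frac k{N^2}\Big)R^{2\nu}.
\]
Given $\xi^1$, the terms of the sum are martingale differences bounded by
$KR^\nu/N$. Hence $\E_1\phi(z)^2\le KkN^{-2}R^{4\nu}$. Estimate \eqref{pt3},
for one particle and with $n=k$, shows that Lemma \ref{l:ref} applies to the
conditional density of $X^1_t$ given $\xi^{[k]}$. Thus
$\E\,\phi(X^1_t)\le Kk/N^2$. Together with \eqref{cond}, this proves the second
estimate in \eqref{joint}. Taking marginals gives \eqref{A2}.\qed

\subsection{Proof of Theorem \ref{t:B}}
We first show that one particle is almost independent of any observable that
is insensitive to each single particle.

\begin{lem}\label{l:cov}
Assume \Hyp0. Let $\psi(z,\bx)$ be uniformly continuous, with $|\psi|\le1$ and
$\co{\psi(z,\cdot)}_\beta\le\epsilon$ for all $z$. Then
\[
\Big|\E\,\psi(X^1_t,\bX_t)-\int\E\,\psi(z,\bX_t)\,\bar p^N_t(z)\,dz\Big|
\le K\Big(\epsilon+\frac1N\Big).
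\]
\end{lem}

\begin{proof}
By approximation, we may assume that $\Gamma^N$ and $\psi$ are smooth. We use
the previous notation with $k=1$. Let
\[
w_s(z,\cdot)=\bP_{s,t}\psi(z,\cdot),\qquad V_s(\bx)=\int M(s,\bx,z)\,w_s(z,\bx)\,dz .
\]
Then
\[
(\partial_s+\bL_s)V_s=\int w_s\,(\partial_s+\bL_s)M\,dz
+\sum_j\int a_j\nabla_jM\cdot\nabla_jw_s\,dz .
\]
Proposition \ref{p:log} and \eqref{vest} give
$\sum_j\int|\nabla_jM|\,dz\le K(t-s)^{-1/2}$. Proposition \ref{p:sch} gives
$|\nabla_jw_s|\le K\epsilon(t-s)^{(\beta-1)/2}$. The product is integrable in
time. By Lemma \ref{l:gen} and It\^o's formula,
\[
|\E\,\psi(X^1_t,\bX_t)-\E\,V_0(\bX_0)|\le K(\epsilon+1/N).
\]
Put $w^j=\E_jw_0(\cdot,\bX_0)$ and $I_j=\E\int Q^{\gamma_j}w^j\,dz$. Then
$I_N=\E\,V_0(\bX_0)$, and $I_0$ is the integral in the statement. Proposition
\ref{p:sch} gives $|w^j-w^{j-1}|\le K\epsilon$. With \eqref{lip}, this shows
that $|I_1-I_0|\le K(\epsilon+1/N)$. For $j\ge2$,
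\[
I_j-I_{j-1}=\E\int(Q^{\gamma_j}-Q^{\gamma_{j-1}})(w^j-w^{j-1})\,dz
+\E\int(\E_{j-1}Q^{\gamma_j}-Q^{\gamma_{j-1}})\,w^{j-1}dz .
\]
By \eqref{lip} and \eqref{pt2}, this is at most $K(\epsilon/N+1/N^2)$ in
absolute value. Summing over $j$ completes the proof.
\end{proof}

Let $e(t)=\|\bar\gamma(t)-\gamma^\infty(t)\|_*$. We show that $e\le K\delta_N$.

\medskip\noindent\emph{Step 1: the case $\theta>0$.}
For $\Phi\in\mathcal C^{1,\theta}$, set
\[
\psi(z,\bx)=\int_0^1\frac{\delta\Phi}{\delta m}
\big((1-\tau)\mu^{\bar\gamma}_t+\tau m_\bx\big)(z)\,d\tau .
\]
Then $|\psi|\le L$, and $\co{\psi(z,\cdot)}_{\alpha\theta}\le KN^{-\theta}$ by
\eqref{onepoint}. Moreover,
\[
\Phi(\mu_t^N)-\Phi(\mu_t^{\bar\gamma})
=\langle\mu^N_t-\mu_t^{\bar\gamma},\psi(\cdot,\bX_t)\rangle .
\]
Exchangeability and Lemma \ref{l:cov} give
\begin{equation}\label{bias}
|\E\,\Phi(\mu^N_t)-\Phi(\mu_t^{\bar\gamma})|\le KN^{-\theta}.
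\end{equation}
Take $\Phi(m)=\ell(\Gamma(t,\cdot,m))$ with $\ell\in\mathscr E$. By \Hyp0 and
\eqref{stab},
\[
e(t)\le KN^{-\theta}+L\,d_\alpha(\mu_t^{\bar\gamma},\mu_t)
\le KN^{-\theta}+K\int_0^t(t-r)^{\alpha/2-1}e(r)\,dr .
\]
Hence $e\le KN^{-\theta}$, and $d_\alpha(\mu_t^{\bar\gamma},\mu_t)\le KN^{-\theta}$.
With \eqref{bias}, this also proves the last assertion of the theorem.

\medskip\noindent\emph{Step 2: the case $\theta=0$.}
Take $\Gamma^N$ mollified and $\varphi(\bx)=\ell(\Gamma^N(t,\cdot,\bx))$, so that
$\co\varphi_\alpha\le K/N$. Apply It\^o's formula to
$\bP_{s,t}\varphi(\bar\bX_s)$. Proposition \ref{p:sch} gives
\[
|\E\,\varphi(\bar\bX_t)-\E\,\varphi(\bX_t)|\le K\int_0^t(t-s)^{\alpha/2-1}\,
\E\big|\Gamma^N(s,\bar X^1_s,\bar\bX_s)-\gamma^\infty(s,\bar X^1_s)\big|\,ds .
\]
When the mollification is removed, the right side is at most $K\varepsilon_N$,
and $|\E\,\varphi(\bar\bX_t)-\ell(\gamma^\infty(t))|\le K\varepsilon_N$. Thus
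$e\le K\varepsilon_N$.

\medskip\noindent\emph{Step 3: conclusion.}
The pointwise estimate in \eqref{B1} follows from \eqref{A2} and \eqref{lip}.
For the entropy,
\[
H(p_t^{k,N}|p_t^{\otimes k})\le H\big(J_t^k\,\big|\,(\Pi_t^{\gamma^\infty})^{\otimes k}\big)
=H\big(J^k_t\,\big|\,(\Pi_t^{\bar\gamma})^{\otimes k}\big)
+k\,\E\log\frac{p^{\bar\gamma}}{p^{\gamma^\infty}}(0,t,\xi^1,X^1_t).
\]
The first term is bounded by \eqref{joint}. By \eqref{joint} with $k=1$,
Lemma \ref{l:ref} and \eqref{lip}, the last expectation is at most
$K(N^{-2}+\delta_N^2)$.\qed

\subsection{Proof of Theorem \ref{t:C}}
Write $x=(x',x'')\in\R^2$. We take $b(t,x,m)=(0,\Phi(m))$, where $\Phi$ depends
only on the first marginal of $m$. The first coordinates of the particles are
then independent Brownian motions. Put
\[
A=k^{-1/2}\sum_{i\le k}z_i',\qquad B=k^{-1/2}\sum_{i\le k}z_i'' .
\]
We use the variational inequality $H(P|Q)\ge\int f\,dP-\log\int e^f\,dQ$, with
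$P=p_1^{k,N}$ and $Q=p_1^{\otimes k}$.

\medskip\noindent\emph{Proof of (i).}
Let $\Phi(m)=\int\sin x'\,m(dx)$. By symmetry,
$\Phi(\mu_s)=\E\,\Phi(\mu^N_s)=0$. So $\bar p^N_1=p_1$, and $A,B$ are
independent standard Gaussian variables under $Q$. Gaussian integration by
parts gives
\[
u:=\int AB\,dP=\frac kN\int_0^1se^{-s/2}\,ds\le\frac12 .
\]
The choice $f=uAB$ yields $H(P|Q)\ge u^2+\frac12\log(1-u^2)\ge u^2/3$.

\medskip\noindent\emph{Proof of (ii).}
Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\int\chi=0$. Let
$\chi_n(x)=\chi(x'-n)$ and
\[
\Phi(m)=\sum_{n\in\mathbb Z}|\langle m,\chi_n\rangle|^{1+\theta},\qquad
\frac{\delta\Phi}{\delta m}(m)=(1+\theta)\sum_{n\in\mathbb Z}
\operatorname{sgn}\langle m,\chi_n\rangle\,|\langle m,\chi_n\rangle|^\theta\,\chi_n .
\]
The $\chi_n$ have disjoint supports, so \Hyp\theta\ holds for a suitable $L$.

For $0<s\le1$, the first marginal of $\mu_s$ has a density $f_s$ with
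$f_s\le1/N$, $\|f_s'\|_{L^1}\le2/N$, and $f_s\ge1/(KN)$ on $[0,N]$. Since
$\int\chi=0$, we have $\sum_n|\langle\mu_s,\chi_n\rangle|\le K/N$. Therefore
$\Phi(\mu_s)\le KN^{-1-\theta}$. For $0\le n<N$, consider the event that exactly
one first coordinate lies in $(n,n+1)$. It gives
\[
\E|\langle\mu^N_s,\chi_n\rangle|^{1+\theta}\ge
N\Big(1-\frac1N\Big)^{N-1}N^{-1-\theta}\int|\chi(y-n)|^{1+\theta}f_s(y)\,dy
\ge K^{-1}N^{-1-\theta}.
\]
Thus $\E\,\Phi(\mu_s^N)\ge K^{-1}N^{-\theta}$. For large $N$,
\[
u:=\int z''\,(p_1^{1,N}-p_1)(z)\,dz
=\int_0^1\big(\E\,\Phi(\mu_s^N)-\Phi(\mu_s)\big)\,ds\ge K^{-1}N^{-\theta}.
\]
The pointwise lower bound follows, because $\int|z''|G_1(z)\,dz\le K$. Under
$Q$, the variable $B$ is Gaussian with variance one. The choice
$f=\sqrt k\,uB$ yields $H(P|Q)\ge ku^2/2$.\qed

\appendix
\section{Proof of Proposition \ref{p:log}}\label{app}

Fix a smooth $\gamma\in\cG$ and write $p=p^\gamma$.

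\medskip\noindent\emph{Step 1: regularity in the terminal point.}
We recall that, for $0<\beta\le\alpha/2$, $n\in\{0,1,2\}$ and $\tau=t-s$,
\begin{equation}\label{hol}
|\nabla_x^np(s,t,x,z)-\nabla_x^np(s,t,x,z')|\le
\frac{K|z-z'|^\beta}{\tau^{(n+\beta)/2}}\big(g(c\tau,z-x)+g(c\tau,z'-x)\big).
\end{equation}
For $n=0$, this follows from the parametrix identity
\[
p(s,t,x,z)=\hat p(s,t,x,z)+\int_s^t\!\!\int p(s,r,x,y)\,\mathcal H(r,t,y,z)\,dy\,dr .
\]
Here $\hat p(s,t,x,z)$ is the Gaussian density with covariance
$\int_s^t\gamma^a(r,z)\,dr$, evaluated at $z-x$, and
\[
\mathcal H(s,t,x,z)=\tfrac12\big(\gamma^a(s,x)-\gamma^a(s,z)\big):\nabla_x^2\hat p
+\gamma^b(s,x)\cdot\nabla_x\hat p .
\]
Distinguish the cases $|z-z'|\le\sqrt\tau$ and $|z-z'|>\sqrt\tau$ in these
explicit formulas. The increment of $\hat p$ is bounded by the right side of
\eqref{hol} with $n=0$. That of $\mathcal H$ is bounded by the same quantity
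times $\tau^{\alpha/2-1}$, which is integrable in time as $\beta<\alpha$. The
cases $n=1,2$ follow from the Chapman--Kolmogorov equation at the midpoint and
\eqref{gauss}.

\medskip\noindent\emph{Step 2: logarithmic derivatives in space.}
We show that, for some exponent $\nu_0$,
\begin{equation}\label{logx}
|\nabla_x^np(s,t,x,z)|\le K(t-s)^{-n/2}R(t-s,z-x)^{\nu_0}\,p(s,t,x,z),\qquad n=1,2 .
\end{equation}
By translation, take $s=0$ and $x=0$. Let $u(r,y)=p(r,t,y,z)$, $u_0=u(0,0)$ and
$R=R(t,z)$. For $0<\tau\le t/2$, define
\[
\Omega(\tau)=\sup\big\{u(r,y)\,e^{-c_0|y|^2/(8\tau)}:\ 0\le r\le\tau,\ y\in\R^d\big\}.
\]
Put $\kappa_0=c_0^2/4$ and let $r\le\tau/8$. The two bounds in \eqref{gauss} and
the inequality $|w-y|^2\ge|w|^2/2-|y|^2$ give
\[
p(r,\tau,y,w)\le Ke^{c_0|y|^2/\tau}\,p(0,\tau,0,w)^{\kappa_0}
\big(\tau^{-d/2}e^{-c_0|w|^2/(4\tau)}\big)^{1-\kappa_0}.
\]
Integrate against $u(\tau,w)\,dw$. The Chapman--Kolmogorov equation and
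H\"older's inequality yield
\[
\Omega(\tau/8)\le Ku_0^{\kappa_0}\,\Omega(\tau)^{1-\kappa_0}.
\]
Set $\tau_j=8^{-j}t/2$ and $\omega_j=\log(\Omega(\tau_j)/u_0)$. Then
$\omega_{j+1}\le K+(1-\kappa_0)\omega_j$, and $\omega_0\le KR$ by \eqref{gauss}.
For $j=\lceil\kappa_0^{-1}\log R\rceil$ we obtain $\omega_j\le K$. Also
$\tau_j\ge tR^{-\nu_0}/16$, with $\nu_0=\kappa_0^{-1}\log8$. Finally,
\[
|\nabla^nu(0,0)|\le\int|\nabla_x^np(0,\tau_j,0,w)|\,u(\tau_j,w)\,dw
\le K\tau_j^{-n/2}\Omega(\tau_j)\le K\tau_j^{-n/2}u_0 ,
\]
which proves \eqref{logx}.

\medskip\noindent\emph{Step 3: moments of the bridge.}
From now on $s=0$ and $x$ is fixed. Let $0<u<r\le t$, and put $R=R(r,z-x)$ and
$\Sigma=R(u,y-x)+R(r-u,z-y)$. For each fixed power $n$,
\begin{equation}\label{bridge}
\int\Sigma^n\,p(0,u,x,y)\,p(u,r,y,z)\,dy\le KR^n\,p(0,r,x,z).
\end{equation}
On $\{\Sigma\le4R/c_0^2\}$, this follows from the Chapman--Kolmogorov equation.
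On the complement, the integrand is at most
$Ke^{-c_0\Sigma/4}g(cu,y-x)\,g(c(r-u),z-y)$. Its integral there is at most
$Kr^{-d/2}e^{-R/c_0}\le Kp(0,r,x,z)$.

\medskip\noindent\emph{Step 4: derivatives in the coefficients.}
For a function $F(r,z)$, define the iterated integral
\[
\cT F(r,z)=\int_0^rI(u,z)\,du,\qquad
I(u,z)=\int F(u,y)\,\big(\cA^h_up(u,r,\cdot,z)\big)(y)\,dy .
\]
Duhamel's formula reads $p^{\gamma+\zeta h}=p+\zeta\,\cT p^{\gamma+\zeta h}$, the
kernels being taken at $(0,\cdot,x,\cdot)$. It gives
\begin{equation}\label{deriv}
\partial_hp=\cT p,\qquad\partial_h^2p=2\,\cT^2p,\qquad\nabla_x\partial_hp=\cT\nabla_xp .
\end{equation}
Say that $F$ has \emph{order} $\omega$ if
\[
|F(r,z)|\le Kr^\omega R(r,z-x)^n\,p(0,r,x,z),\qquad
[F(r,\cdot)]_\beta\le Kr^{\omega-(d+\beta)/2},
\]
for some $K$, $n$ and $\beta\in(0,\alpha/2]$ depending only on the fixed
parameters. By \eqref{hol} and \eqref{logx}, $p$ has order $0$ and $\nabla_xp$
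has order $-1/2$. We claim:
\begin{center}
\emph{if $F$ has order $\omega$ and $\omega':=\omega-\vartheta>-1$, then $\cT F$
has order $\omega'$.}
\end{center}
Since $\vartheta<1/2$, the proposition follows from this claim and
\eqref{deriv}.

Write $\delta=r-u$. We have the three bounds
\begin{align}
|I(u,z)|&\le Ku^{\omega'}\delta^{-1}R^{n+\nu_0}\,p(0,r,x,z),\label{I1}\\
[I(u,\cdot)]_\beta&\le Ku^{\omega'}r^{-d/2}\delta^{-1-\beta/2},\label{I2}\\
|I(u,z)|&\le Ku^{\omega'}r^{-d/2}\delta^{-1}(\delta/r)^{\beta/2}.\label{I3}
\end{align}
The first follows from \eqref{logx} and \eqref{bridge}. The second follows from
\eqref{hol} and Gaussian convolution. For $u\le r/2$, the third follows from
the first. For $u>r/2$, we have
$[F(u,\cdot)h^a(u,\cdot)]_\beta\le Kr^{\omega'-(d+\beta)/2}$. Since
$\int\nabla_y^2p(u,r,y,z)\,dy=0$, we may subtract $F(u,z)h^a(u,z)$ in the second
order part of $I$. This part is then bounded by
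$Kr^{\omega'-(d+\beta)/2}\delta^{\beta/2-1}$. The first order part is bounded by
$Kr^{\omega'-d/2}\delta^{-1/2}$. This proves \eqref{I3}.

Let $\delta_0=\frac r2\exp(-2R/(c_0\beta))$. Use \eqref{I1} where
$\delta\ge\delta_0$, and \eqref{I3} where $\delta<\delta_0$. Then
\[
|\cT F(r,z)|\le Kr^{\omega'}R^{n+\nu_0+1}p(0,r,x,z)+Kr^{\omega'-d/2}e^{-R/c_0}.
\]
By the lower bound in \eqref{gauss}, the first term absorbs the second.
Lastly, interpolating \eqref{I2} and \eqref{I3},
\[
[I(u,\cdot)]_{\beta/4}\le2\|I(u,\cdot)\|_\infty^{3/4}\,[I(u,\cdot)]_\beta^{1/4}
\le Ku^{\omega'}r^{-d/2-3\beta/8}\,\delta^{\beta/4-1}.
\]
Integrating in $u$ gives
$[\cT F(r,\cdot)]_{\beta/4}\le Kr^{\omega'-(d+\beta/4)/2}$. This proves the
claim.\qed

\end{document}
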